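# Bethe-Lattice Bounds for Annihilation of Immobile Reactants

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The reaction $A+B\to{\rm inert}$, for immobile and initially random reactants, is solved on the Bethe lattice of any coordination number $z$. The solution is proved to be a lower bound, at all times, for the concentrations on every bipartite lattice with the same $z$, including the honeycomb, square and cubic lattices. The bound is strict whenever there are loops. It also holds on nonbipartite lattices if the initial densities satisfy $\sqrt\alpha+\sqrt\beta\le1$. For $A+A\to{\rm inert}$ on a bipartite lattice with loops, the known Bethe formula is a lower bound at all times if and only if the initial density is at most $1/2$. For $A+A\to A$ on such lattices it is a lower bound at every density.

**PACS numbers:** 82.20.Mj *and* 05.40.−a

---

Reactions of immobile particles stop before the reactants are used up. They end in a frozen state whose density depends on the initial condition and on the lattice. Exact solutions are largely confined to geometries without loops. The reaction $A+A\to{\rm inert}$ was solved on the chain in [1], and on the Bethe lattice by Majumdar and Privman [2]. At full initial occupancy it is equivalent to random sequential adsorption of dimers [3,4]. The reaction $A+B\to{\rm inert}$ was solved in [2] for the chain only. Abad [5] later treated coalescence, $A+A\to A$, on the Bethe lattice, and listed the two-species case among the remaining problems.

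On lattices with loops, the Bethe formulas are the first of a sequence of uncontrolled truncations [5,6]. Their error can have either sign. For $A+A\to{\rm inert}$ on the square lattice, the simulations of [5] give the final density $0.1275$ at half filling, above the Bethe value $1/8$. At full filling they give $0.0932$, below the Bethe value $1/9$.

Few rigorous comparisons are available. Gamarnik and Goldberg [7] bounded the error for dimers when all loops are long. The work closest to ours is that of Penrose and Sudbury [8], who proved a one-sided Bethe bound on bipartite lattices for adsorption of monomers with nearest-neighbor exclusion. They also determined the signs of the correlations for immobile coalescence, called the annihilation process in [8–10]. However, they reported that their approach did not give good density bounds for that process.

In this work we solve $A+B\to{\rm inert}$ on the Bethe lattice and prove that, among bipartite lattices of a given coordination number, the Bethe lattice leaves the fewest reactants at every time. The single-species results, including the bound sought in [8], follow as special cases.

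Two known ideas are used. One is that annihilation can be obtained by randomly thinning a monotone process [11,12]. The other is the application of the Harris inequality to directed attack times, as in [8]. The new steps are an inequality for the reaction rate on a single bond, which is exact on trees, and a change of time that integrates this inequality without loss.

By a *lattice* we mean a connected simple graph, finite or infinite, whose sites have $z\ge2$ neighbors each and are all equivalent under its symmetries. We assume unimodularity: $\sum_uM(v,u)=\sum_uM(u,v)$ for every nonnegative function $M$ of pairs of sites that is invariant under the symmetries. This holds for all finite lattices, all periodic lattices in any dimension, and the Bethe lattice [13]. A lattice is bipartite if every bond joins two different sublattices, even and odd.

Initially each site independently holds $A$ with probability $\alpha>0$, holds $B$ with probability $\beta>0$, or is empty, so that $\alpha+\beta\le1$. Time $\tau$ is measured in units of the inverse reaction rate. Each bond fires at an independent exponential time of mean one. If its two sites then hold unlike reactants, both are emptied. One firing per bond suffices, because reactive pairs are never created.

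The state of a site at time $\tau$ is determined by the chains of bonds that lead away from it with decreasing firing times. The mean number of such chains of length $n$ is at most $(z\tau)^n/n!$. Local probabilities on an infinite graph are therefore limits of those on finite subgraphs; see also [8].

Let $A_v(\tau)$ and $B_v(\tau)$ be the events that site $v$ holds $A$ or $B$ at time $\tau$, and let $a_v$ and $b_v$ be their probabilities. We will often regard these as functions of

$$s=1-e^{-\tau},\qquad 0\le s\le1, \tag{1}$$

with a prime denoting $d/ds$. On a lattice the site index can be dropped, and

$$-\frac{da}{d\tau}=\sum_{u\sim v}P(A_vB_u)=-\frac{db}{d\tau}, \tag{2}$$

where the sum runs over the neighbors of $v$. The second equality is our only use of unimodularity. Thus $a=\alpha-r$ and $b=\beta-r$, where $r$ is the number of reactions per site.

Consider one bond $vu$. Let a bar refer to the process with this bond deleted, with the same initial state and the same firing times elsewhere. A reactive pair can be present on $vu$ only if the bond has not fired, and until it fires the two processes agree. Hence

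$$P\big(A_v(\tau)B_u(\tau)\big)=e^{-\tau}\,\bar P\big(A_v(\tau)B_u(\tau)\big). \tag{3}$$

Next, $v$ holds $A$ at time $\tau$ precisely when it does so in the barred process and the bond did not fire at an earlier time $t$ at which $u$ held $B$ in that process. Hence

$$a_v(\tau)=\bar a_v(\tau)-\int_0^\tau e^{-t}\,\bar P\big(A_v(\tau)B_u(t)\big)\,dt, \tag{4}$$

and there is a similar relation for $b_u$. Define

$$x=1-\int_0^s\bar b_u\,d\tilde s,\qquad y=1-\int_0^s\bar a_v\,d\tilde s,\qquad X=1-\int_0^s(a_v+b_u)\,d\tilde s. \tag{5}$$

All three are positive for $s<1$. In particular, $X\ge1-(\alpha+\beta)s$.

Suppose for the moment that the two ends of the deleted bond are negatively correlated,

$$\bar P\big(A_v(\tau_1)B_u(\tau_2)\big)\le\bar a_v(\tau_1)\,\bar b_u(\tau_2)\qquad\text{for all }\tau_1,\tau_2. \tag{6}$$

Then (4) and its counterpart give $a_v\ge\bar a_vx$ and $b_u\ge\bar b_uy$. Consequently

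$$(xy)'=-\bar b_uy-\bar a_vx\ge-(a_v+b_u)=X', \tag{7}$$

so that $xy\ge X$. Using (3), we obtain the bond inequality

$$e^{\tau}P(A_vB_u)\le\bar a_v\bar b_u\le\frac{a_vb_u}{xy}\le\frac{a_vb_u}{X}. \tag{8}$$

On a tree, deleting the bond separates $v$ from $u$. Then (6) is an equality, and so is every step after it. Marking Bethe-lattice quantities by a star, we get the closed equations

$$r_*'=\frac{z\,a_*b_*}{X_*},\qquad X_*'=-(a_*+b_*). \tag{9}$$

A reactant with no unlike neighbor survives forever, so $a_*$ and $b_*$ are bounded away from zero. Equations (9) imply $(\ln a_*b_*)'=z(\ln X_*)'$, whence $X_*=(a_*b_*/\alpha\beta)^{1/z}$. One more integration gives the exact solution,

$$\int_0^{r_*}\big[(\alpha-r)(\beta-r)\big]^{1/z-1}dr=z(\alpha\beta)^{1/z}\big(1-e^{-\tau}\big). \tag{10}$$

For $z=2$ this yields $a_*=\big[\sqrt\alpha\cosh(s\sqrt{\alpha\beta})-\sqrt\beta\sinh(s\sqrt{\alpha\beta})\big]^2$, which is the one-dimensional result of [2]. For $\alpha=\beta=\rho$, both concentrations are equal to the single-species solution of [2],

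$$c_*(\tau;\rho)=\rho\,\big[1+(z-2)\rho s\big]^{-z/(z-2)}, \tag{11}$$

read as $\rho e^{-2\rho s}$ when $z=2$.

We can now state the main result. *Consider a lattice of coordination number $z$. If it is bipartite, or if $\sqrt\alpha+\sqrt\beta\le1$, then*

$$a(\tau)\ge\alpha-r_*(\tau),\qquad b(\tau)\ge\beta-r_*(\tau),\qquad 0\le\tau\le\infty, \tag{12}$$

*with $r_*$ given by (10). If the lattice contains a loop, both inequalities are strict for $0<\tau\le\infty$.* We will first establish (6), then show that it is strict for a bond on a loop, and finally integrate (8).

To prove (6), we work on the graph with the bond deleted and drop the bars. It is convenient to allow site-dependent initial probabilities $\alpha_w,\beta_w$, subject to

$$\frac{\alpha_w}{p}+\frac{\beta_w}{q}\le1\quad\text{for all sites }w, \tag{13}$$

for some fixed $p,q>0$ with $p+q=1$.

Both cases of (12) reduce to this condition. If $\sqrt\alpha+\sqrt\beta\le1$, take $p=\sqrt\alpha/(\sqrt\alpha+\sqrt\beta)$. The left side of (13) is then $(\sqrt\alpha+\sqrt\beta)^2$. If the lattice is bipartite, call the sublattice of $v$ even. The $A$'s on even sites and the $B$'s on odd sites react only with each other, so all other reactants can be discarded without affecting (6). This leaves $(\alpha_w,\beta_w)=(\alpha,0)$ on even sites and $(0,\beta)$ on odd sites, and (13) holds with $p=\alpha$.

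We introduce an auxiliary process in which each reaction removes only one reactant. Site $w$ initially holds $A$ with probability $\alpha_w/p$ and $B$ with probability $\beta_w/q$, independently of the other sites. This is possible by (13). For each ordered pair of neighbors $(w,w')$, take independent exponential attack times $t^A_{ww'}$ and $t^B_{ww'}$, of rates $p$ and $q$ respectively. At time $t^A_{ww'}$, an $A$ at $w$ removes a $B$ at $w'$, if both are present. At time $t^B_{ww'}$, a $B$ at $w$ removes an $A$ at $w'$, if both are present. The attacker stays in place.

For disjoint finite sets $S$ and $T$, let $P(S,T)$ be the probability, in the original process, that all sites of $S$ hold $A$ and all sites of $T$ hold $B$. Let $Q(S,T)$ be the same probability in the auxiliary process. Write $m$ for the number of bonds between $S$ and $T$, and $d_S(w)$ for the number of neighbors of $w$ in $S$. Listing the reactions that destroy these events, we find

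$$\frac{dP(S,T)}{d\tau}=-mP(S,T)-\sum_{w\notin S\cup T}\big[d_S(w)P(S,T+w)+d_T(w)P(S+w,T)\big], \tag{14}$$

$$\frac{dQ(S,T)}{d\tau}=-mQ(S,T)-\sum_{w\notin S\cup T}\big[q\,d_S(w)Q(S,T+w)+p\,d_T(w)Q(S+w,T)\big], \tag{15}$$

where $S+w$ means $S\cup\{w\}$. By (15), the quantities $p^{|S|}q^{|T|}Q(S,T)$ satisfy (14), and they have the same initial values as $P(S,T)$. On a finite graph, uniqueness for linear differential equations gives

$$P(S,T)=p^{|S|}q^{|T|}\,Q(S,T). \tag{16}$$

The identity passes to infinite graphs by taking limits. These probabilities determine the distribution of the configuration. Thus, at any fixed time, the original configuration is distributed as the auxiliary one after *thinning*, in which each $A$ is independently retained with probability $p$ and each $B$ with probability $q$.

The advantage of the auxiliary process is that it is monotone in all its random inputs. Order the site states as $B<{\rm empty}<A$. Call a function *increasing* if it is nondecreasing in the initial states and in the times $t^B$, and nonincreasing in the times $t^A$. Call it *decreasing* if its negative is increasing.

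Let $L^A_w$ be the lifetime of the $A$ at $w$, set to zero if there is none initially, and define $L^B_w$ likewise. For a site that starts with $A$,

$$L^A_w=\min\big\{t^B_{w'w}:\ w'\sim w,\ \ t^B_{w'w}<L^B_{w'}\big\}, \tag{17}$$

where the minimum of the empty set is $\infty$. The same relation holds with $A$ and $B$ interchanged.

Iterate these relations, starting from infinite lifetimes for all reactants initially present. The right side of (17) is nondecreasing in each $t^B_{w'w}$ and nonincreasing in each $L^B_{w'}$. By induction, every iterate of $L^A_w$ is increasing and every iterate of $L^B_w$ is decreasing.

A second induction, on chain length, shows that the iterates decide correctly whether $w$ is occupied at time $\tau$ once their number exceeds the length of the longest chain of successive attacks leading to $w$ before $\tau$. That length is almost surely finite, by the estimate used above for bonds. The auxiliary state of each site at time $\tau$ is therefore an increasing function of independent variables. Thinning preserves this property if we give each site one coin for each species, and count retention of $A$ and loss of $B$ as increases.

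The Harris inequality [14] states that $\langle fh\rangle\le\langle f\rangle\langle h\rangle$ for bounded functions of independent real variables, when $f$ is increasing and $h$ is decreasing. It follows that the original configuration $\eta(\tau)$ satisfies

$$\big\langle\Phi(\eta(\tau))\,\Psi(\eta(\tau))\big\rangle\le\big\langle\Phi(\eta(\tau))\big\rangle\big\langle\Psi(\eta(\tau))\big\rangle \tag{18}$$

for all bounded $\Phi$ nondecreasing and $\Psi$ nonincreasing in the site states.

Now let $\tau_1\ge\tau_2$. Take $\Psi$ to be the indicator that $u$ holds $B$. Take $\Phi(\eta)$ to be the probability that $v$ holds $A$ after a time $\tau_1-\tau_2$ of the original dynamics started from $\eta$. Each firing preserves the order of configurations. Indeed, it changes only the two incomparable pairs $(A,B)$ and $(B,A)$. Any pair strictly above one of these is also above the empty pair, and any pair strictly below is also below it. Thus $\Phi$ is nondecreasing. Applying (18) at time $\tau_2$, together with the Markov property, proves (6). The case $\tau_2\ge\tau_1$ follows by interchanging the species.

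Next, suppose that the deleted bond lies on a loop. We show that (6) is then strict for $\tau_1=\tau_2=\tau>0$. Let $f$ and $h$ be the indicators of $A_v(\tau)$ and $B_u(\tau)$ in the auxiliary process. By (16), it suffices to prove that their covariance is negative.

There is a self-avoiding path $v=w_0,w_1,\dots,w_n=u$ that does not use the deleted bond. We single out one random variable $\omega$, together with "low" and "high" ranges of its values, both of positive probability.

If $n$ is odd, let $\omega=t^B_{w_1v}$. Choose disjoint intervals $I_0<I_1<\dots<I_n$ in $(0,\tau)$. Call $\omega$ low if it lies in $I_0$, and high if it exceeds $\tau$. If $n$ is even, choose the same intervals, but let $\omega$ be the initial state of $v$, with $B$ low and $A$ high. Even $n$ occurs only in the nonbipartite case, where both species are possible at every site.

Let $\mathcal E$ be the event that the following three conditions hold:

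1. The sites $w_1,\dots,w_n$ start with alternating species, ending with $B$ at $u$. If $n$ is odd, $v$ starts with $A$.
2. For each $i\ge1$, the time of the attack from $w_{i-1}$ that could remove the species at $w_i$ lies in $I_i$.
3. All other attack times aimed at sites of the path, except $\omega$, exceed $\tau$.

This event does not involve $\omega$. It has positive probability, since it imposes finitely many independent conditions of positive probability.

On $\mathcal E$, the site $w_{i+1}$ is emptied exactly when $w_i$ survives, for $1\le i<n$. Following the path, we find $(f,h)=(0,1)$ for low $\omega$ and $(f,h)=(1,0)$ for high $\omega$. Let $F(\omega)$ and $H(\omega)$ be the averages of $f$ and $h$ over all other variables. Then $F$ is nondecreasing and $H$ is nonincreasing, and each changes by at least $P(\mathcal E)$ between low and high $\omega$. Applying the Harris inequality at fixed $\omega$, and writing $\tilde\omega$ for an independent copy, we get

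$$\langle fh\rangle-\langle f\rangle\langle h\rangle\le\tfrac12\Big\langle\big[F(\omega)-F(\tilde\omega)\big]\big[H(\omega)-H(\tilde\omega)\big]\Big\rangle<0, \tag{19}$$

as required.

We now return to the full lattice and integrate (8). All sites are equivalent, so $X$ is the same for all bonds. Relations (2), (5) and (8) give

$$r'\le\frac{z\,ab}{X},\qquad X'=-(a+b),\qquad 0\le s<1. \tag{20}$$

If the lattice has a loop, then every site has a bond on a loop, and the inequality is strict for $0<s<1$.

A direct comparison of (20) with (9) is not enough. Slower reaction keeps $a+b$ larger. This lowers $X$, and so allows faster reaction later. We must show that an early delay cannot be made up before $s=1$.

Fix $s_0\in(0,1]$. Suppose that $r$ reaches the value $r_*(s_0)$, and let $s_1\in(0,1]$ be the first time it does so. The function $r_*$ has a continuous positive derivative on $[0,1]$. For $0\le s\le s_1$ we can therefore define

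$$r_*\big(\theta(s)\big)=r(s),\qquad\lambda(s)=\frac{X(s)}{X_*(\theta(s))},\qquad\varepsilon=1-\lambda\theta', \tag{21}$$

with $\varepsilon$ needed only for $s<s_1$. Here $\theta$ is the time at which the Bethe lattice has the same concentrations as our lattice has at time $s$. We have $\theta(0)=0$, $\theta(s_1)=s_0$ and $\lambda(0)=1$. Also, $\lambda$ is bounded, because $X_*$ is bounded away from zero.

Differentiating the first relation in (21) and using (9), we find $r'=(zab/X)\,\lambda\theta'$. Thus (20) says that $\varepsilon\ge0$, with $\varepsilon>0$ on $(0,s_1)$ if there is a loop. Differentiating the second relation gives $\lambda'=-(a+b)\,\varepsilon/X_*(\theta)$. Therefore

$$\frac{d}{ds}\big[s+\lambda\,(s_0-\theta)\big]=\varepsilon\left[1-\frac{(a+b)(s_0-\theta)}{X_*(\theta)}\right]. \tag{22}$$

The bracket on the right is positive for $0<s<s_1$, because

$$X_*(\theta)\ge1-(\alpha+\beta)\theta\ge(\alpha+\beta)(1-\theta)>(a+b)(s_0-\theta). \tag{23}$$

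The middle step uses $\alpha+\beta\le1$. The last step uses $\theta<s_0\le1$ and $r>0$.

The quantity differentiated in (22) equals $s_0$ at $s=0$ and $s_1$ at $s=s_1$. Hence $s_1\ge s_0$, and $s_1>s_0$ if there is a loop. If $r(s_0)$ exceeded $r_*(s_0)$, continuity would give $s_1<s_0$, which is impossible. Likewise, in the presence of a loop, $r(s_0)\ge r_*(s_0)$ would give $s_1\le s_0$, which is impossible. This proves (12) and its strict form, including the frozen state $s_0=1$.

We now turn to the single-species reactions on a bipartite lattice. Take $\alpha=\beta=\rho\le1/2$ in the two-species model. The $A$'s on even sites and the $B$'s on odd sites then form precisely the system $A+A\to{\rm inert}$ with initial density $\rho$. Its concentration $c$ is equal to $a$, so that (12) gives

$$c(\tau;\rho)\ge\rho\,\big[1+(z-2)\rho\,(1-e^{-\tau})\big]^{-z/(z-2)},\qquad 0<\rho\le\tfrac12. \tag{24}$$

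In coalescence, each neighboring pair reacts at rate one, and one of its two members, chosen at random, is removed. When the reactants are labelled by sublattice, this is our auxiliary process with $p=q=1/2$. By (16) and (24), its concentration obeys

$$c_{\rm coal}(\tau;\rho)=2c(\tau;\rho/2)\ge\rho\,\big[1+\tfrac12(z-2)\rho\,(1-e^{-\tau})\big]^{-z/(z-2)},\qquad 0<\rho\le1. \tag{25}$$

The right side is the Bethe solution of [5,8,9]. Both (24) and (25) are strict for $\tau>0$ if there are loops.

In particular, the fraction of sites that survive coalescence from a full lattice exceeds $8/27$ on the honeycomb lattice, $1/4$ on the square lattice, and $3^{-3/2}$ on the simple cubic lattice. The same three numbers bound the final total density $a+b$ for $A+B\to{\rm inert}$ with $\alpha=\beta=1/2$. The square-lattice bound is within two percent of the simulated value $0.2549$ reported in [5].

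Finally, we show that the restriction $\rho\le1/2$ in (24) cannot be relaxed on any bipartite lattice with loops. Consider $A+A\to{\rm inert}$ on an arbitrary lattice whose shortest loops have length $g$, and let $n_g$ be the number of these loops through a site. The Bethe probabilities $P_k$ that a connected $k$-site cluster is full satisfy [2]

$$\frac{dP_k}{d\tau}=-(k-1)P_k-(zk-2k+2)P_{k+1},\qquad P_k(0)=\rho^k. \tag{26}$$

On the given lattice, let $S$ be a connected set of $k$ sites with $k-1+\ell(S)$ internal bonds. It then has $zk-2k+2-2\ell(S)$ outgoing bonds. Let $D(S)$ be the probability that $S$ is full, minus $P_k$. Subtracting (26) from the rate equation for $S$, we obtain

$$\frac{dD(S)}{d\tau}=-\big[k-1+\ell(S)\big]D(S)-\sum_{w\notin S}d_S(w)D(S+w)-\ell(S)\big(P_k-2P_{k+1}\big), \tag{27}$$

with $D(S)=0$ initially.

For $k=g$, we have $\ell(S)=1$ if $S$ is a shortest loop and $\ell(S)=0$ otherwise. Thus $D(S)=-\ell(S)\rho^g(1-2\rho)\tau+O(\tau^2)$. For $k<g$, we have $\ell(S)=0$. Downward induction on $k$ then gives $D(S)=O(\tau^{g-k+1})$, with the leading term obtained by integrating the sum in (27) once. Only the arcs of shortest loops contribute to this term. An arc can be extended along its loop with total weight $\sum_wd_S(w)=2$, and $g-1$ extensions lead from one site to the whole loop. Therefore

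$$c-c_*=(-1)^g\,2^{g-1}n_g\,\rho^g\,(1-2\rho)\,\frac{\tau^g}{g!}+O(\tau^{g+1}). \tag{28}$$

On a bipartite lattice $g$ is even, so (24) fails at short times for every $\rho>1/2$. When $g$ is odd, as on the triangular lattice, it fails for every $\rho<1/2$. Hence the bipartite assumption cannot be dropped from (24) either.

In summary, we solved two-species annihilation of immobile reactants on the Bethe lattice and proved that the solution bounds the concentrations from below on all bipartite lattices, with equality only in the absence of loops. On these lattices the same conclusion holds for coalescence at every density, and for single-species annihilation up to the sharp threshold $\rho=1/2$. For $A+B\to{\rm inert}$ on nonbipartite lattices, our proof covers $\sqrt\alpha+\sqrt\beta\le1$. The remaining densities on those lattices, and regular graphs with inequivalent sites, are left open.
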